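\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Span}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{median}

\begin{document}

\title{Elliptic Minimization by Random Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Harrison and Pugh for the anisotropic Plateau problem: an elliptic functional attains its minimum on every non-empty collection of surfaces closed under Lipschitz deformations and Hausdorff limits. The Federer--Fleming projection is replaced by an explicit map which rounds each coordinate to a randomly shifted lattice. The proof needs no upper density bound and works in any compact Lipschitz neighborhood retract. The original theorem also has a variant in which Lipschitz deformations are replaced by isotopies. We show by an example that this variant is false as stated, and we prove it under a corrected ellipticity condition.
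\end{abstract}
\maketitle

\section{Introduction}

Plateau's problem is to find a surface of least area spanning a given boundary. When the surfaces are closed sets, as in Reifenberg's work \cite{Rei}, the direct method meets an immediate obstacle. Hausdorff limits preserve the usual spanning conditions, but a minimizing sequence may grow thin hairs whose limit fills an open set. For an anisotropic functional \(X\mapsto\int_X f(p,T_pX)\,d\cH^m\) there is a second obstacle: no monotonicity formula is available to show that a limit is rectifiable.

Almgren \cite{Alm} introduced the relevant condition on \(f\), called ellipticity. Roughly, it says that small flat disks are nearly minimizing. Harrison and Pugh \cite{HP} proved that elliptic functionals have minimizers in axiomatically defined collections of surfaces, for measurable integrands, arbitrary closed bounding sets and possibly singular ambient spaces. This paper gives a simpler proof of their theorem.

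\subsection{Recent history}

The proof in \cite{HP} starts from a specially prepared, ``Reifenberg regular'' minimizing sequence. Cone competitors and a differential inequality give upper density bounds. These give semiregularity, which controls the Lipschitz constant of a perturbed Federer--Fleming projection, and this gives rectifiability. Lower semicontinuity comes from a covering argument.

Related theorems have been proved in several other ways. Fang \cite{Fang} uses Feuvrier's polyhedral complexes. Fang and Kolasi\'nski \cite{FK} follow Almgren, using varifold slicing and a smooth deformation theorem; see also \cite[\S6]{DK}. De Lellis, Ghiraldin and Maggi \cite{DGM} proposed studying the weak limit of the area measures of an arbitrary minimizing sequence. De Philippis, De Rosa and Ghiraldin extended this method to all codimensions \cite{DDG1}, and then to \(C^1\) integrands satisfying the atomic condition, using an anisotropic version of Allard's rectifiability theorem \cite{DDG2}. The work closest to ours is Labourie's \cite{Lab}, which obtains Ahlfors regularity and rectifiability of the weak limit from a refined Federer--Fleming projection. In general codimension, all these proofs depend on some form of that projection \cite{FF,DS}, which is built by induction over the skeleta of a complex, with a center of projection chosen in each face.

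\subsection{Advances in this paper}

\subsubsection{A shorter proof}
Sections \ref{sec:con}--\ref{sec:lsc} contain the whole proof. It uses no cubical complexes, cones, slicing, varifolds, quasiminimal sets or upper density bounds. The results it takes from geometric measure theory are the four textbook theorems listed under Notation.

\subsubsection{Ambient spaces}
In \cite{HP} the ambient Lipschitz neighborhood retract must be uniform and localizable. We need neither assumption.

\subsubsection{The isotopy axiom}
On a Riemannian manifold, \cite{HP} allows closure under Lipschitz deformations to be replaced by closure under isotopies. We do not prove that variant as stated, because it is false: \S\ref{sec:ex} gives a counterexample on the flat three-torus. In \S\ref{sec:iso} we show that our proof does give the variant, on closed manifolds, if retractions are also replaced by isotopies in the definition of ellipticity.

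\subsection{Methods}

Apply a steep staircase function to each coordinate of \(\R^n\), and shift the \(n\) staircases independently at random. The resulting map has a large Lipschitz constant. However, each staircase has average slope one, so by independence the \(m\)-dimensional Jacobian has bounded expectation. Moreover, the map probably has rank less than \(m\) on any set with small coordinate projections. This is Lemma \ref{lem:round}. It yields the lower density bound, the rectifiability of the limit, and the removal of hairs.

Averaging over translations of a grid is a classical device; White \cite{Whi} uses it to control flat chains by their coordinate projections, and similar averaging occurs in the opening construction of Brezis and Li \cite{BL}. In a different subject, Zhang \cite[Proposition 14.4]{Zha} uses a coordinatewise staircase to map a set with small projections into a skeleton. What we add is a localization of such a map, together with a Jacobian estimate on the rest of the surface, which lets it replace the Federer--Fleming projection.

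The outline of the remaining argument is not new. We take weak limits as in \cite{DGM}, iterate a decay estimate as in \cite{DS,DDG1}, and remove hairs by collapsing them to a null set as in \cite[\S3]{DDG2}. The use of the Besicovitch--Federer theorem, and of a retraction to produce a better competitor, follows \cite{Alm,HP,Lab}.

\section*{Notation}

Fix \(1\le m\le n\). For \(X\subset\R^n\),
\begin{itemize}
\item \(\cN(X,r)\) and \(B(X,r)\) are its open and closed \(r\)-neighborhoods;
\item \(\cH^m(X)\) is its Hausdorff measure, and \(\alpha_m\) is the volume of the unit \(m\)-ball;
\item \(X\) is \emph{rectifiable} if countably many Lipschitz images of \(\R^m\) cover \(\cH^m\) almost all of it, and \(T_pX\) is then its approximate tangent plane.
\end{itemize}
We use the following classical theorems. All sets in them are Borel.
\begin{enumerate}[(T1)]
\item \emph{Area formula} \cite[2.90, 2.91]{AFP}. If \(W\) is rectifiable with \(\cH^m(W)<\infty\) and \(g\) is Lipschitz, then the tangential Jacobian \(Jg\) exists \(\cH^m\) almost everywhere on \(W\), and \(\cH^m(g(W'))\le\int_{W'}Jg\,d\cH^m\) for \(W'\subset W\).
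\item \emph{Density comparison} \cite[2.56]{AFP}. If \(\mu\) is a Radon measure and \(\limsup_{r\to0}\mu(B(p,r))/(\alpha_mr^m)\ge c>0\) for all \(p\in W\), then \(\mu(W)\ge c\,\cH^m(W)\).
\item \emph{Besicovitch--Federer} \cite[15.6, 18.1]{Mat}. A set of finite \(\cH^m\) measure is the union of a rectifiable set and a set whose orthogonal projection to almost every \(m\)-plane is null.
\item \emph{Blow-up} \cite[2.83]{AFP}. If \(K\) is rectifiable and \(\mu=\theta\,\cH^m\lfloor_K\) is finite with \(\theta>0\), then for \(\cH^m\) almost every \(p\in K\) the measures \(W\mapsto r^{-m}\mu(p+rW)\) converge weakly to \(\theta(p)\,\cH^m\lfloor_{T_pK}\) as \(r\to0\).
\end{enumerate}

\section{Definitions and Main Result}

The definitions are those of \cite[\S2]{HP}, without localizability. The ambient space is a compact set \(C\subset\R^n\) admitting a Lipschitz retraction \(\pi\) from a neighborhood of \(C\). Fix \(\rho>0\) such that \(\pi\) is defined on \(B(C,\rho)\), and a Lipschitz constant \(L\ge1\) for \(\pi\). The bounding set \(A\subset C\) is closed and may be empty.

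The integrand \(f\) is a Borel function of a point of \(C\) and a tangent \(m\)-plane, with values in \([a,b]\), where \(0<a\le b<\infty\). For measurable rectifiable \(X\subset C\) put
\[
\F^m(X)=\int_X f(p,T_pX)\,d\cH^m(p).
\]
Tangent planes of two such sets agree almost everywhere on their intersection, so \(\F^m\) is monotone and subadditive.

\subsection{Ellipticity}

\begin{defn}\label{def:ell}
The functional \(\F^m\) is \emph{\textbf{elliptic}} if the following holds for each measurable rectifiable \(X\subset C\) of finite measure, at \(\cH^m\) almost every \(p\in X\). Write \(E=T_pX\), \(B=B(p,r)\) and \(\Sigma=(p+E)\cap\partial B\). Given \(\e>0\), for all sufficiently small \(r\) we have
\begin{equation}\label{eq:ell}
(f(p,E)-\e)\,\alpha_mr^m\le\F^m(Z\cap C)+b\,\cH^m(Z\setminus C)
\end{equation}
whenever \(Z\subset B\) is closed and rectifiable, \(Z\cap\partial B=\Sigma\), and \(Z\) does not retract onto \(\Sigma\).
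\end{defn}

In \cite{HP} the space \(C\) is an abstract metric space, and ellipticity is required in some isometric embedding as a Lipschitz neighborhood retract. We work in that embedding.

\subsection{Spanning conditions}

For a closed set \(X\) with \(A\subset X\subset C\), let \(X^\dagger\) be the union of \(A\) with the set of \(p\in X\setminus A\) such that \(\cH^m(X\cap B(p,r))>0\) for all \(r>0\). Then \(X^\dagger\) is closed and \(\cH^m(X\setminus X^\dagger)=0\). We call \(X\) a \emph{\textbf{surface}} if \(X=X^\dagger\) and \(X\setminus A\) is rectifiable with finite measure.

\begin{defn}
A collection \(\Span\) of surfaces is a \emph{\textbf{spanning collection}} if it satisfies two axioms.
\begin{enumerate}[(a)]
\item \(g(X)^\dagger\in\Span\) whenever \(X\in\Span\) and \(g:C\to C\) is Lipschitz, fixes \(A\), and is homotopic to the identity relative to \(A\).
\item \(X^\dagger\in\Span\) whenever \(X\) is a Hausdorff limit of elements of \(\Span\) and \(X\setminus A\) is rectifiable with finite measure.
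\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
If \(\F^m\) is elliptic, then \(X\mapsto\F^m(X\setminus A)\) attains its minimum on every non-empty spanning collection.
\end{thm}

\section{Constructions}\label{sec:con}

Fix orthonormal coordinates on \(\R^n\). Let \(I\) range over the \(N=\binom nm\) subsets of \(\{1,\dots,n\}\) with \(m\) elements, and let \(\Pi_I:\R^n\to\R^m\) be the corresponding projections. The \emph{\textbf{shadow}} of a compact set \(Y\) is
\[
\sigma(Y)=\sum_I\cH^m(\Pi_IY).
\]
Clearly \(\sigma(Y)\le N\cH^m(Y)\), and \(\sigma(B(Y,t))\to\sigma(Y)\) as \(t\to0\) by compactness. Put \(c_0=\frac12n^{-m/2}\) and \(c_1=2\cdot3^mN\).

\begin{lem}[Rounding]\label{lem:round}
Let \(\delta>0\), let \(Y\subset\R^n\) be compact with \(\sigma(Y)<c_0\delta^m\), and let \(W\) be a rectifiable Borel set of finite measure. There is a Lipschitz map \(g:\R^n\to\R^n\), equal to the identity outside \(\cN(Y,\delta)\), such that \(|g-\Id|\le\delta\),
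\[
\cH^m(g(W\cap Y))=0\qquad\text{and}\qquad\cH^m(g(W))\le c_1\cH^m(W\setminus Y).
\]
\end{lem}

\begin{proof}
We may assume \(Y\neq\emptyset\). Rescale so that \(\delta=\sqrt n\), and choose \(\eta>0\) with \(\sigma(B(Y,\eta))<1/2\). Let \(\phi:\R\to\R\) be smooth and non-decreasing, with \(\phi(0)=0\), \(\phi(t+1)=\phi(t)+1\), and \(\phi'=0\) outside \(\cN(\Z,\eta/\sqrt n)\). Then \(|\phi(t)-t|<1\), and \(\phi'\) is periodic with mean one.

Let \(d(x)=\max\{0,1-\dist_\infty(x,Y)\}\), the distance being taken in the sup norm. For \(z\in[0,1]^n\) define \(g=(g_1,\dots,g_n)\) by
\begin{equation}\label{eq:g}
g_i(x)=\med\{\,x_i-d(x),\ \ z_i+\phi(x_i-z_i),\ \ x_i+d(x)\,\}.
\end{equation}
This map is Lipschitz and \(|g_i(x)-x_i|\le d(x)\). So \(|g-\Id|\le\delta\), and \(g=\Id\) outside \(\cN(Y,\delta)\). Choose \(z\) uniformly at random.

Near a point \(x\in Y\) the median equals its second entry, so \(Dg(x)\) is diagonal with entries \(\phi'(x_i-z_i)\). If \(Dg\) has rank at least \(m\) at some point of \(Y\), then \(\Pi_Iz\in\Pi_IB(Y,\eta)+\Z^m\) for some \(I\). This has probability at most \(\sigma(B(Y,\eta))<1/2\).

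At any point \(x\), the pointwise Lipschitz constant of \(g_i\) is at most the largest of those of the three entries in \eqref{eq:g}, hence at most \(2+\phi'(x_i-z_i)\). By the Cauchy--Binet formula and Hadamard's inequality, the tangential Jacobian on \(W\) satisfies
\[
Jg(x)\le w(x,z):=\sum_I\prod_{i\in I}\bigl(2+\phi'(x_i-z_i)\bigr).
\]
The \(z_i\) are independent, so \(w(x,z)\) has expectation \(3^mN\) for every \(x\). By Fubini's theorem and Markov's inequality,
\[
\int_{W\setminus Y}w(x,z)\,d\cH^m(x)\le c_1\cH^m(W\setminus Y)
\]
with probability at least \(1/2\). Hence there is a \(z\) for which this inequality holds and \(Jg=0\) on \(W\cap Y\). Now apply (T1).
\end{proof}

\section{Minimizing sequences}\label{sec:min}

Let \(\Span\) be a non-empty spanning collection. We may assume \(A\notin\Span\), since otherwise \(A\) is a minimizer. In particular, the elements of \(\Span\) are non-empty. Let \(\mathfrak m\) be the infimum of \(\F^m(X\setminus A)\) over \(\Span\), and take any \(X_k\in\Span\) with
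\[
\e_k:=\F^m(X_k\setminus A)-\mathfrak m\to0.
\]
After passing to a subsequence, the measures \(\mu_k=\F^m\lfloor_{X_k\setminus A}\) converge weakly to a measure \(\mu\) on \(C\) of total mass \(\mathfrak m\). Put \(K=\supp\mu\setminus A\). The set \(K\cup A\) is compact.

\begin{lem}\label{lem:comp}
Let \(V\subset\R^n\setminus A\) be open or compact. Let \(g:\R^n\to\R^n\) be Lipschitz, with \(g=\Id\) outside \(V\) and \(|g-\Id|\le\rho\). Then \((\pi g(X_k))^\dagger\in\Span\) and
\[
\mu_k(V)\le bL^m\,\cH^m(g(X_k\cap V))+\e_k.
\]
\end{lem}

\begin{proof}
The homotopy \(\pi((1-t)x+tg(x))\) on \(C\) fixes \(A\), so Axiom (a) applies to \(\pi g\). The new surface lies in \((X_k\setminus V)\cup\pi g(X_k\cap V)\). Therefore
\[
\mathfrak m\le(\mathfrak m+\e_k)-\mu_k(V)+bL^m\cH^m(g(X_k\cap V)).\qedhere
\]
\end{proof}

Put \(c_2=ac_0/N\), \(\Lambda=c_1L^mb/a\) and \(\lambda=\Lambda/(1+\Lambda)<1\).

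\begin{lem}[Decay]\label{lem:decay}
Let \(P\) be compact, \(0<\delta\le\rho\), and \(B(P,2\delta)\cap A=\emptyset\). Suppose that \(\mu(P)<c_2\delta^m\), or that \(\sigma(P)=0\) in some orthonormal coordinates. Then
\[
\mu(P)\le\lambda\,\mu(B(P,2\delta)).
\]
\end{lem}

\begin{proof}
For small \(t\in(0,\delta)\), the sets \(Y_k=X_k\cap B(P,t)\) satisfy \(\sigma(Y_k)<c_0\delta^m\) for all large \(k\). In the first case this holds because
\[
\limsup_k\sigma(Y_k)\le\frac Na\limsup_k\mu_k(B(P,t))\le\frac Na\,\mu(B(P,t)),
\]
and in the second because \(\sigma(Y_k)\le\sigma(B(P,t))\). Fix such a \(t\) and let \(V=\cN(P,2\delta)\). Lemma \ref{lem:round}, applied to \(Y_k\) and \(W=X_k\cap V\), and Lemma \ref{lem:comp} give
\[
\mu_k(V)\le\Lambda\,\mu_k\bigl(B(P,2\delta)\setminus\cN(P,t)\bigr)+\e_k.
\]
The set on the left is open and the set on the right is compact. Letting \(k\to\infty\), we get \(\mu(P)\le\Lambda\bigl(\mu(B(P,2\delta))-\mu(P)\bigr)\).
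\end{proof}

\begin{lem}[Lower density bound]\label{lem:dens}
There is \(c_3>0\) such that \(\mu(B(p,r))\ge c_3r^m\) whenever \(p\in K\) and \(0<r<\min\{\rho,\dist(p,A)\}\).
\end{lem}

\begin{proof}
Let \(\tau=\lambda^{1/m}\), \(r_j=(1+\tau^j)r/2\) and \(\delta_j=(1-\tau)\tau^jr/4\), so that \(r_0=r\) and \(r_j=r_{j+1}+2\delta_j\). If \(\mu(B(p,r_j))<c_2\delta_j^m\), then Lemma \ref{lem:decay} with \(P=B(p,r_{j+1})\) gives
\[
\mu(B(p,r_{j+1}))<\lambda c_2\delta_j^m=c_2\delta_{j+1}^m.
\]
So \(\mu(B(p,r))<c_2\delta_0^m\) would imply \(\mu(B(p,r/2))=0\), contradicting \(p\in\supp\mu\). Take \(c_3=c_2((1-\tau)/4)^m\).
\end{proof}

\begin{thm}[Rectifiability]\label{thm:rect}
The set \(K\) is rectifiable, \(\cH^m(K)<\infty\), and \(\mu\lfloor_{A^c}=\theta\,\cH^m\lfloor_K\) with \(0<\theta<\infty\).
\end{thm}

\begin{proof}
By Lemma \ref{lem:dens} and (T2), \(\cH^m\lfloor_K\le(\alpha_m/c_3)\,\mu\). In particular \(\cH^m(K)<\infty\).

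Let \(P\subset K\) be compact with \(\sigma(P)=0\) in some coordinates. Letting \(\delta\to0\) in Lemma \ref{lem:decay} gives \(\mu(P)\le\lambda\mu(P)\), so \(\mu(P)=0\). By inner regularity, \(\mu\) vanishes on every Borel subset of \(K\) whose coordinate projections in some orthonormal frame are all null.

This applies to \(\cH^m\) null sets. Hence \(\mu\lfloor_K\) and \(\cH^m\lfloor_K\) are mutually absolutely continuous, which gives \(\theta\). It also applies, in almost every frame, to the second set in the decomposition (T3) of \(K\). That set is therefore null for both measures, and \(K\) is rectifiable.
\end{proof}

\begin{lem}[Removing hairs]\label{lem:hair}
The minimizing sequence can be changed, without changing \(\mu\), so that each neighborhood of \(K\cup A\) contains \(X_k\) for all large \(k\).
\end{lem}

\begin{proof}
Fix \(0<\delta\le\rho\). Put \(Y_k=X_k\setminus\cN(K\cup A,2\delta)\) and \(V=\R^n\setminus B(K\cup A,\delta)\), so that \(\cN(Y_k,\delta)\subset V\). The closure of \(V\) misses \(\supp\mu\), so \(\cH^m(X_k\cap V)\to0\). For large \(k\), Lemma \ref{lem:round} therefore applies to \(Y_k\) and \(W=X_k\cap V\). Let \(g\) be the resulting map, and let \(X_k'=(\pi g(X_k))^\dagger\in\Span\).

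The set \(\pi g(Y_k)\) is null, and \(\pi g\) moves points of \(C\) by at most \(L\delta\). Hence
\[
X_k'\subset B(K\cup A,(2+L)\delta).
\]
Also, the symmetric difference of \(X_k\) and \(X_k'\) has measure at most \((1+c_1L^m)\cH^m(X_k\cap V)\). So \(\F^m\lfloor_{X_k'\setminus A}-\mu_k\) tends to zero in total variation. Take a diagonal sequence as \(\delta\to0\).
\end{proof}

From now on \(X_k\) denotes the sequence given by Lemma \ref{lem:hair}.

\section{Lower semicontinuity}\label{sec:lsc}

\begin{thm}\label{thm:lsc}
If \(\F^m\) is elliptic, then \(f(p,T_pK)\le\theta(p)\) for \(\cH^m\) almost every \(p\in K\).
\end{thm}

We pinch \(X_k\) onto a small sphere in the tangent plane. The part inside cannot retract onto the sphere, since that would give a better competitor. Ellipticity then bounds its energy from below.

\begin{proof}
Take \(p\in K\) at which (T4) holds and at which Definition \ref{def:ell} applies to \(X=K\). Translate so that \(p=0\). Write \(E=T_pK\), \(\theta=\theta(p)\), and \(x=x'+x''\) with \(x'\in E\) and \(x''\in E^\perp\). Put
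\[
\Lambda'=36^mL^mb/a,\qquad\omega(\eta)=(1+2\eta)^m-(1-2\eta)^m,
\]
and fix \(0<\eta<1/4\) with \(\Lambda'\omega(\eta)<1\). Let \(B=B(0,r)\), \(\Sigma=E\cap\partial B\) and \(T=B(\Sigma,2\eta r)\). By (T4), as \(r\to0\),
\begin{equation}\label{eq:blow}
r^{-m}\mu(B)\to\theta\alpha_m,\qquad r^{-m}\mu(\partial B)\to0,\qquad r^{-m}\mu(T)\to\theta\alpha_m\omega(\eta).
\end{equation}
Throughout, \(r\) is sufficiently small, in particular \(4r<\min\{\rho,\dist(0,A)\}\), and \(k\) is sufficiently large depending on \(r\). By \eqref{eq:blow} and weak convergence,
\begin{equation}\label{eq:gap}
\Lambda'\mu_k(T)+\e_k<\mu_k(B).
\end{equation}

By (T4), the set \(B(0,4r)\cap\{|x''|\ge\eta r/8\}\) has \(\mu\) measure \(o(r^m)\). By Lemma \ref{lem:dens}, it contains no ball of radius \(\eta r/8\) centered on \(K\). So \(|x''|<\eta r/4\) on \(K\cap B(0,3r)\), and Lemma \ref{lem:hair} gives
\begin{equation}\label{eq:slab}
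|x''|<\eta r/2\quad\text{for }x\in X_k\cap B(0,2r).
\end{equation}

\textbf{Pinching.} Let \(\nu(x)=rx'/|x'|\) be the nearest point of \(\Sigma\) to \(x\). Choose a smooth non-increasing function \(\beta\) with \(\beta=1\) on \([0,1]\), \(\beta=0\) on \([2,\infty)\) and \(|\beta'|\le2\). Define
\[
q(x)=x+\beta\Bigl(\frac{\dist(x,\Sigma)}{\eta r}\Bigr)(\nu(x)-x)
\]
on \(T\), and \(q(x)=x\) elsewhere. Since \(\|D\nu\|\le2\) on \(T\), the map \(q\) is \(6\)-Lipschitz. It sends \(B\) into \(B\), and \(B(\Sigma,\eta r)\) onto \(\Sigma\).

We claim that \(q(X_k)\cap\partial B\subset\Sigma\). Only points \(x\in X_k\cap B(0,2r)\) with \(\dist(x,\Sigma)>\eta r\) need checking. For these, \eqref{eq:slab} gives \(\bigl||x'|-r\bigr|>|x''|\), so either \(|x|<r\) or \(|x'|>r\). In both cases the segment from \(x\) to \(\nu(x)\) meets \(\partial B\) only at \(\nu(x)\). This proves the claim.

Thus \(Z=(q(X_k)\cap B)\cup\Sigma\) is closed and rectifiable, and \(Z\cap\partial B=\Sigma\). Since \(Z\subset\Sigma\cup(X_k\cap B)\cup q(X_k\cap T)\),
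\begin{equation}\label{eq:Z}
\F^m(Z\cap C)+b\,\cH^m(Z\setminus C)\le\mu_k(B)+\Lambda'\mu_k(T).
\end{equation}

\textbf{There is no retraction.} Suppose that \(Z\) retracts onto \(\Sigma\). The retraction is the identity on \(Z\cap\partial B\). By Tietze's theorem it extends to a continuous map of \(\R^n\) which sends \(B\) into \(B\) and is the identity outside the interior of \(B\). Approximating uniformly, we obtain a smooth map \(h\) with \(|h-\Id|\le3r\) and
\begin{equation}\label{eq:h}
h=\Id\text{ outside }B,\qquad h(Z)\subset B(\Sigma,\eta r).
\end{equation}
The map \(g=q\circ h\circ q\) is the identity outside \(V=B\cup T\), and \(|g-\Id|\le4r\). Let \(x\in X_k\cap V\). If \(q(x)\in B\), then \(q(x)\in Z\) and so \(g(x)\in\Sigma\). Otherwise \(x\in T\) and \(g(x)=q(q(x))\). Hence
\[
\cH^m(g(X_k\cap V))\le36^m\cH^m(X_k\cap T).
\]
Lemma \ref{lem:comp} now gives \(\mu_k(B)\le\Lambda'\mu_k(T)+\e_k\), contradicting \eqref{eq:gap}.

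\textbf{Conclusion.} We may therefore apply \eqref{eq:ell} to \(Z\), with \(\e=\eta\). Using \eqref{eq:Z} and letting \(k\to\infty\),
\[
(f(p,E)-\eta)\,\alpha_mr^m\le\mu(B)+\Lambda'\mu(T).
\]
By \eqref{eq:blow}, \(f(p,E)-\eta\le\theta\,(1+\Lambda'\omega(\eta))\). Let \(\eta\to0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since \(C\) is compact, a subsequence of \(X_k\) has a Hausdorff limit \(X\). By Lemma \ref{lem:hair}, \(A\subset X\subset K\cup A\). By Theorem \ref{thm:rect} and Axiom (b), \(X^\dagger\in\Span\). By Theorem \ref{thm:lsc},
\[
\F^m(X^\dagger\setminus A)\le\F^m(K)\le\mu(K)\le\mathfrak m.\qedhere
\]
\end{proof}

\section{Spanning under isotopies}

When \(C\) is a Riemannian manifold, the theorem of \cite{HP} is also asserted with (a) replaced by the following weaker axiom.
\begin{enumerate}
\item[(a\('\))] \(g(X)\in\Span\) whenever \(X\in\Span\) and \(g\) is a diffeomorphism of \(C\) which fixes \(A\) and is isotopic to the identity relative to \(A\).
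\end{enumerate}
The proof in \cite[\S5]{HP}, like ours, extends a retraction to the ambient space and applies it to a competitor. Axiom (a\('\)) does not permit this step, and the conclusion can fail.

\subsection{A collection without a minimizer}\label{sec:ex}

The example uses chains of linked circles, as in Antoine's necklace. Such a chain is disconnected, so ellipticity does not constrain its energy, but no isotopy can pull it apart.

\begin{thm}\label{thm:ex}
Let \(C\) be the flat three-torus, \(A=\emptyset\) and \(m=1\). There are an elliptic functional and a non-empty collection satisfying \textup{(a\('\))} and \textup{(b)} on which the functional has no minimizer.
\end{thm}

\begin{proof}
Write \(C=\R/\Z\times\R^2/\Z^2\), with coordinates \((t,y)\), and embed it in \(\R^6\) as a product of round circles.

\textbf{The collection.} Let \(\hat X\) denote the preimage of \(X\subset C\) in the cover \(\hat C=\R\times\R^2/\Z^2\). Let \(\Span\) consist of the surfaces \(X\) such that \(h(\hat X)\) meets the torus \(\{t=0\}\) for every diffeomorphism \(h\) of \(\hat C\). Then \(h(\hat X)\) meets every torus \(\{t=s\}\). In particular \(\cH^1(X)\ge1\).

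Axiom (a\('\)) holds because isotopies lift to \(\hat C\). The intersection condition passes to a Hausdorff limit \(X\) by compactness. If it failed for \(X^\dagger\) and some \(h\), then the \(\cH^1\) null set \(h(\widehat{X\setminus X^\dagger})\) would meet \(\{t=s\}\) for all small \(s\), which is impossible. So (b) holds.

\textbf{The integrand.} Let \(G_0\) be the union of \(100\) round circles of radius \(1/150\), with centers \((i/100,1/10,0)\), lying alternately in the planes \(y_2=0\) and \(y_1=1/10\). These \emph{links} are disjoint, and consecutive ones have linking number \(\pm1\). Taking \(y\) in \((-\frac14,\frac14)^2\), put
\[
G_j=\{(t,2^{-j}y):(2^jt,y)\in G_0\},\qquad\Gamma=\{y=0\},\qquad G=\Gamma\cup\bigcup_{j\ge0}G_j.
\]
The chains \(G_j\) are disjoint and \(G\) is compact. By scaling, the diameter of each link is at most a fixed multiple of its distance to the rest of \(G\). For a constant \(b\ge4\) chosen below, define \(f\), independently of the tangent direction, by
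\[
f=(1+2^{-j})/10\ \text{ on }G_j,\qquad f=1\ \text{ on }\Gamma,\qquad f=b\ \text{ on }C\setminus G.
\]

\textbf{Ellipticity.} In Definition \ref{def:ell} we have \(\Sigma=\{p\pm re\}\), where \(e\) is a unit vector spanning \(E\). Suppose \(Z\) does not retract onto \(\Sigma\). A continuous function \(u\) on \(Z\) then takes every value between \(u(p-re)\) and \(u(p+re)\), since an omitted value would define a retraction. So it suffices to find a Lipschitz function \(u\) near \(p\) such that
\[
|u(p+re)-u(p-re)|=(2f(p)+o(1))\,r,\qquad\cH^1(u(Z))\le\F^1(Z\cap C)+b\,\cH^1(Z\setminus C).
\]
If \(p\notin\Gamma\), then \(f\ge f(p)\) near \(p\), and \(u(x)=f(p)\,x\cdot e\) works.

If \(p\in\Gamma\), we may assume that \(e\) is tangent to \(\Gamma\), as this holds almost everywhere on \(X\cap\Gamma\). Near \(p\), let \(u=t\) on \(\Gamma\), and on each link let \(u\) be the \(t\) coordinate of its center. By the separation of the links, \(u\) is Lipschitz on \(G\) near \(p\), with an absolute constant. Choose \(b\) at least this constant, and extend \(u\) to a \(b\)-Lipschitz function on \(\R^6\). It preserves length on \(\Gamma\) and takes only countably many values on the links. The points \(p\pm re\) lie within \(O(r^2)\) of the points of \(\Gamma\) with \(t=t(p)\pm r\). Both requirements follow.

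\textbf{The infimum is less than one.} We have \(\F^1(G_0)=4\pi/15<1\), and we claim that \(G_0\in\Span\). For any diffeomorphism \(h\), the infinite chain \(h(\hat G_0)\) runs to both ends of \(\hat C\). If it missed \(\{t=0\}\), two consecutive links would lie on opposite sides. Lifting \(h\) to a diffeomorphism of \(\R^3\), we would obtain two circles with linking number \(\pm1\) separated by a plane. This is impossible.

\textbf{The infimum is not attained.} Let \(X\in\Span\) with \(\F^1(X)<1\). Since \(\cH^1(X)\ge1\), the set \(X\) meets some \(G_j\) in positive length. Since \(\cH^1(X\setminus G)<1/4\), there is \(s\in(\frac14,\frac34)\) such that \(X\) misses both \(\{y_1=s\}\) and \(\{y_2=s\}\). Represent \(y\) in the square \(Q=(s-1,s)^2\), and put
\[
X'=\{(t,y/2):(2t,y)\in X\}.
\]
On any compact subset of \(Q\), the map \(y\mapsto y/2\) agrees with a diffeomorphism \(\psi\) of \(\R^2/\Z^2\). For a suitable such \(\psi\), the set \(\hat X'\) is the image of \(\hat X\) under \((t,y)\mapsto(t/2,\psi(y))\). So \(X'\in\Span\).

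The surface \(X'\) consists of two copies of \(X\) at half scale. The scaling sends \(\Gamma\) to \(\Gamma\) and \(G_j\) to \(G_{j+1}\), and \(f\) is maximal off \(G\). So it never increases \(f\), and it strictly decreases \(f\) on each \(G_j\). Hence \(\F^1(X')<\F^1(X)\).
\end{proof}

This integrand is discontinuous, which \cite{HP} allows. We do not know whether the variant with (a\('\)) holds for all continuous elliptic integrands.

\subsection{A corrected statement}\label{sec:iso}

Let \(C\) be a closed smooth Riemannian manifold, and now let \(n\) be its dimension. Take the sets \(B\), \(\Sigma\) and \(Z\) of Definition \ref{def:ell} in normal coordinates centered at \(p\), so that \(Z\subset C\). Call \(Z\) \emph{\textbf{collapsible}} if it can be moved into any given neighborhood of \(\Sigma\) by a smooth ambient isotopy supported in \(B\). Call \(\F^m\) \emph{\textbf{isotopy elliptic}} if that definition holds with ``\(Z\) is not collapsible'' in place of ``\(Z\) does not retract onto \(\Sigma\).''

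\begin{thm}\label{thm:iso}
If \(\F^m\) is isotopy elliptic, then \(X\mapsto\F^m(X\setminus A)\) attains its minimum on every non-empty collection of surfaces satisfying \textup{(a\('\))} and \textup{(b)}.
\end{thm}

\begin{proof}
Use normal charts of a fixed radius, small enough that they are \(2\)-bi-Lipschitz. Let \(O\) be open, relatively compact in a chart, and disjoint from \(A\). Call a Lipschitz map \emph{tame} in \(O\) if it is a uniform limit of diffeomorphisms which are isotopic to the identity with support in \(O\). Compositions of tame maps are tame. By (a\('\)) and (b), \(g(X)^\dagger\in\Span\) whenever \(X\in\Span\) and \(g\) is tame. So Lemma \ref{lem:comp} holds for tame maps, with \(\pi\) omitted and with a different constant. We check the three maps used above.

The map \eqref{eq:g} is tame in any neighborhood of \(B(Y,\delta)\). Indeed, if \(x_i-\tilde x_i=|x-\tilde x|_\infty\), each entry of the median is at least as large at \(x\) as at \(\tilde x\), so \(g_i(x)\ge g_i(\tilde x)\). A mollification \(\tilde g\) of \(g\) by an even kernel inherits this property, and is the identity outside a slightly larger set. Hence \(g^t=(1-t)\Id+t\tilde g\) satisfies
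\[
|g^t(x)-g^t(\tilde x)|_\infty\ge(1-t)|x-\tilde x|_\infty,
\]
and is a diffeomorphism for \(0\le t<1\).

The map \(q\) is tame in any neighborhood of \(T\). On each ray normal to \(\Sigma\), the map \((1-t)\Id+tq\) acts by \(s\mapsto s(1-t\beta(s/\eta r))\), so it is a diffeomorphism for \(0\le t<1\). Finally, if \(Z\) is collapsible, a tame map \(h\) satisfying \eqref{eq:h} exists by definition.

Lemmas \ref{lem:decay} and \ref{lem:dens} and Theorems \ref{thm:rect} and \ref{thm:lsc} are local, so their proofs apply in charts, with only the constants changed.

It remains to obtain Lemma \ref{lem:hair}. Cover the complement of a given open neighborhood of \(K\cup A\) by closed coordinate balls \(P_1,\dots,P_l\), whose concentric triples \(3P_j\) lie in their charts and miss \(K\cup A\). For \(j=1,\dots,l\) in turn, apply Lemma \ref{lem:round} to the current surface \(X\), with \(Y=X\cap2P_j\) and \(W=X\cap3P_j\), and replace \(X\) by \(g(X)^\dagger\). Take \(\delta\) so small that the \(j\)-th map is tame in the interior of \(3P_j\), and that \(l\) moves cannot bring a point from outside \(2P_j\) into \(P_j\). Starting from \(X_k\), each step changes the surface by a set whose measure tends to zero as \(k\to\infty\). So all the steps are possible for large \(k\), and the final surface misses every \(P_j\). Take a diagonal sequence, and finish as in the proof of Theorem \ref{thm:main}.
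\end{proof}

\begin{rem}
Suppose \(f\) is continuous, and for each \((p,E)\) there is a linear projection \(\Pi:T_pC\to E\) with \(f(p,E')\ge f(p,E)\,J(\Pi|_{E'})\) for all \(m\)-planes \(E'\). This covers Hausdorff measure with any positive continuous weight. Then \(\F^m\) is isotopy elliptic.

Indeed, if \(\Pi(Z)\) contains the disk \(E\cap B\), then \eqref{eq:ell} follows from (T1) and continuity. Otherwise \(\Pi(Z)\) omits an interior point \(y\) of the disk. Let \(\gamma(x)\) be the point of \(\Sigma\) on the ray from \(y\) through \(\Pi x\). The vector field \(\gamma(x)-x\) on \(\operatorname{int}B\setminus\Pi^{-1}(y)\) moves each point along a segment toward \(\Sigma\). Multiply it by a compactly supported cutoff, equal to one at the points \(x\) of the segments issuing from \(Z\) where \(|\gamma(x)-x|\ge\e\). The resulting flow carries \(Z\) into \(B(\Sigma,\e)\), so \(Z\) is collapsible.
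\end{rem}

\end{document}
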